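# A short proof of the exponential limit for the lasso covariance test

Claude

*Autonomous unpublished manuscript*

**Abstract.** In the Gaussian linear model, the covariance statistic of Lockhart, Taylor, Tibshirani and Tibshirani (2014) tests the variable that enters the lasso path at a given step. Their main theorem states that, for a general predictor matrix and a general step, its null tail is asymptotically at most that of $\operatorname{Exp}(1)$. We give a short proof. Let $W$ be the absolute $z$-score of the entering variable. If the statistic exceeds $t$, the optimality conditions show that $W$ can be lowered to $W-t/W$ without leaving the cone on which that variable beats its competitors. This substitution multiplies Gaussian measure by about $e^t$, and the bound follows. The argument needs no formula for the next knot, no truncated normal estimates and no union bound. It removes two of the original hypotheses, weakens a third, and holds in finite samples. At the first step it gives a necessary and sufficient condition for an exact $\operatorname{Exp}(1)$ limit.

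## 1. Introduction

Suppose that a response $y\in\mathbb R^n$ and a fixed predictor matrix $X\in\mathbb R^{n\times p}$ are related by

$$y=X\beta^*+\varepsilon,\qquad \varepsilon\sim N(0,\sigma^2I),\tag{1}$$

with $\sigma$ known. The lasso [Tibshirani (1996)] estimates $\beta^*$ by

$$\hat\beta(\lambda)=\operatorname*{argmin}_{\beta\in\mathbb R^p}\ \tfrac12\|y-X\beta\|_2^2+\lambda\|\beta\|_1.\tag{2}$$

As $\lambda$ decreases, variables enter the model one at a time. Lockhart et al. (2014a), henceforth LTTT, attached a statistic $T_k$ to the variable entering at step $k$ and proved three theorems about its null distribution. The first concerns orthogonal $X$. The second gives an $\operatorname{Exp}(1)$ limit at the first step for general $X$. The third, which they single out as the main result [Lockhart et al. (2014b)], gives a conservative $\operatorname{Exp}(1)$ limit at a general step for general $X$.

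Our purpose is a simpler proof of that third theorem. It has three ingredients: a reading of the optimality conditions (Lemma 1), a one-dimensional change of variables (Lemma 2), and the fact that the largest of many weakly dependent Gaussians is large (Lemma 3). The equality case of the change of variables also gives the second theorem.

Section 2 defines the statistic, interprets it geometrically and reviews earlier work. Section 3 treats orthogonal $X$, for completeness; nothing later depends on it. Section 4 treats general $X$ and contains the main result, and Section 5 is a brief discussion. Proofs for Sections 2 and 4 are in the Appendix. Our theorems are numbered to match those of LTTT.

## 2. Significance testing along the lasso path

Throughout, the columns $X_1,\dots,X_p$ are in general position, as in LTTT. We use only the following standard facts about the lasso [Efron et al. (2004), Tibshirani (2013)].

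- The solution is unique for $\lambda>0$, and its active columns are linearly independent.
- The path is continuous and piecewise linear. The active set and signs change only at the knots $\lambda_1\ge\lambda_2\ge\cdots$, and $\lambda_1=\|X^Ty\|_\infty$. If $\lambda_k$ is the last positive knot, we put $\lambda_{k+1}=0$ and extend the path by continuity.
- A vector $\beta$ solves (2) if and only if its residual $r=y-X\beta$ satisfies the Karush–Kuhn–Tucker (KKT) conditions

$$\|X^Tr\|_\infty\le\lambda,\qquad X_i^Tr=\lambda\operatorname{sign}(\beta_i)\quad\text{whenever }\beta_i\ne0.\tag{3}$$

### 2.1. The covariance test statistic

Suppose that a variable joins the active set $A$ at $\lambda_k$. Let $\tilde\beta_A(\lambda)$ be the lasso solution computed from the columns $X_A$ alone. The covariance statistic is

$$T_k=\big\langle y,\ X\hat\beta(\lambda_{k+1})-X_A\tilde\beta_A(\lambda_{k+1})\big\rangle/\sigma^2.\tag{4}$$

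If no variable joins at step $k$, we give $T_k$ an arbitrary value. Dividing $y$ by $\sigma$ divides the knots and fits by $\sigma$ and leaves $T_k$ unchanged, so **we take $\sigma=1$ from now on**.

Now fix a step $k$, a nonrandom set $A$ with $X_A$ of full column rank, and a sign vector $s_A\in\{-1,1\}^{|A|}$. Write $X_A^+=(X_A^TX_A)^{-1}X_A^T$. Let $B$ be the event that

- the active set and signs just above $\lambda_k$ are $A$ and $s_A$;
- some variable joins at $\lambda_k$; and
- $\operatorname{sign}(X_A^+y)=s_A$.

The event called $B$ in Section 4.2 of LTTT, with $A_0=A$ and $k_0=k-1$, imposes these requirements and others. It is therefore contained in ours.

### 2.2. The statistic as a displacement

Let $Q$ be the orthogonal projection onto the complement of the column space of $X_A$, and let $a=(X_A^+)^Ts_A$. When $A$ is empty, $Q=I$ and $a=0$. Assume that $QX_i\neq0$ and $|X_i^Ta|<1$ for all $i\notin A$; this will follow from the hypotheses of Section 4. Define

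$$v_{i,s}=\frac{s\,QX_i}{1-sX_i^Ta},\qquad i\notin A,\ s\in\{-1,1\}.$$

These vectors are scaled so that, for all $x\in\mathbb R^n$ and all $\lambda$,

$$sX_i^T(Qx+\lambda a)\le\lambda\iff\langle v_{i,s},x\rangle\le\lambda,\tag{5}$$

and likewise with equality on both sides. Let $V$ be the set of these vectors, and put

$$h(x)=\max_{v\in V}\langle v,x\rangle,\qquad K_v=\{x:\langle v,x\rangle=h(x)\}.$$

Thus $K_v$ is the closed convex cone on which $v$ is a maximizer. The next lemma says that following the path from $\lambda_k$ to $\lambda_{k+1}$ amounts to sliding $y$ backward along $v$ inside this cone.

**Lemma 1.** *On $B$, let $j$ be the variable that joins, $s$ its sign, and $v=v_{j,s}$. Then $\langle v,y\rangle=\lambda_k$,*

$$y-\frac{\lambda_k-\lambda}{\|v\|_2^2}\,v\in K_v\qquad\text{for all }\lambda\in[\lambda_{k+1},\lambda_k],\tag{6}$$

*and*

$$T_k=\lambda_k(\lambda_k-\lambda_{k+1})/\|v\|_2^2.\tag{7}$$

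The proof is in Appendix A.1.

### 2.3. Related work

The original proof of the main theorem runs through Lemmas 1 and 7–12 of LTTT. It describes the entry of a variable by three random thresholds $M^+,M^-,M^0$, and compares $M^+$ with the next knot by partial regression identities. It then estimates a ratio of truncated normal probabilities, and uses a union bound to make $M^+$ large for every candidate variable.

We keep three ideas from that proof: the linear forms $\langle v,y\rangle$ (their process $g$), the partition of the sample space by the maximizer, and the successive conditioning used in our Lemma 3. Formula (7) is their knot form, and (6) takes the place of their comparison between $M^+$ and the next knot. Everything we need is proved here.

Later work turned the truncated normal calculation into exact pivots; see Taylor, Loftus and Tibshirani (2016), Lee et al. (2016), Tibshirani et al. (2016), and Azaïs and De Castro (2022). In particular, Theorem 3 of Tibshirani et al. (2016) shows that the spacing and covariance tests are asymptotically equivalent when suitably scaled knots diverge. Reaching the LTTT theorem by that route still requires the truncated normal law, a comparison of its limits with the knots, a Mills' ratio estimate, and a proof of the divergence.

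The closest precedent for Lemma 2 is Azaïs, De Castro and Mourareau (2018), Proposition 4 and Corollary 1 of the arXiv version. For the first step with unit norm columns, they apply a normal quantile substitution on each cone and add up the cone probabilities, which gives the law of the spacing statistic. We follow that pattern with $w\mapsto w-t/w$, the classical Cauchy–Schlömilch substitution [see Amdeberhan et al. (2010)]. This map matches the covariance statistic exactly, and it gives an inequality at every step. We have not seen it used for this purpose.

## 3. An orthogonal predictor matrix $X$

When $X^TX=I$, the lasso soft-thresholds $U=X^Ty$. The knots are then the ordered values of $|U_i|$, and (4) reduces to $T_k=\lambda_k(\lambda_k-\lambda_{k+1})$. The orthogonal result of LTTT is a routine consequence of Rényi's (1953) representation of exponential spacings. We write $\phi$ and $\Phi$ for the standard normal density and distribution function.

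**Theorem 1.** *Let $X^TX=I$. Suppose that $\beta^*$ has a fixed number $k_0$ of nonzero entries, and that the smallest of their absolute values, minus $\sqrt{2\log p}$, tends to infinity. Then these variables enter first with probability tending to one. For fixed $d$, the variables $iT_{k_0+i}$, $i=1,\dots,d$, converge jointly to independent $\operatorname{Exp}(1)$ variables, both unconditionally and given that event.*

*Proof.* With probability tending to one, the null $|U_i|$ all lie below $\sqrt{2\log p}$ and the other $k_0$ lie above it. We may therefore replace $\lambda_{k_0+i}$ by $M_i$, the $i$th largest of $p-k_0$ independent absolute standard normals.

The map $H(x)=-\log\{2(1-\Phi(x))\}$ makes this sample standard exponential. By Rényi's representation, the variables

$$i\{H(M_i)-H(M_{i+1})\}=iH'(\theta_i)(M_i-M_{i+1}),\qquad i\le d,$$

are independent $\operatorname{Exp}(1)$, where $\theta_i\in[M_{i+1},M_i]$ comes from the mean value theorem. Now $H'(x)/x\to1$ as $x\to\infty$, and $M_{d+1}\to\infty$ in probability. Hence $M_i-M_{i+1}\to0$ and $H'(\theta_i)/M_i\to1$ in probability. Slutsky's lemma completes the proof. ∎

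## 4. A general predictor matrix $X$

We return to the notation of Section 2.2 and impose the null hypothesis $A\supseteq\operatorname{supp}(\beta^*)$. Then $Qy=Q\varepsilon$, so $\langle v,y\rangle=\langle v,\varepsilon\rangle$ for every $v\in V$.

### 4.1. A change of variables

Distinct vectors in $V$ tie only on a hyperplane. Almost surely, then, there is a unique $\hat v\in V$ with $\varepsilon\in K_{\hat v}$. Also $h(\varepsilon)>0$ almost surely, because $v_{i,1}$ and $v_{i,-1}$ point in opposite directions. For $t>0$, define

$$\hat u=\hat v/\|\hat v\|_2,\qquad W=\langle\hat u,\varepsilon\rangle,\qquad E_t=\big\{\varepsilon-(t/W)\hat u\in K_{\hat v}\big\}.$$

On $B$, Lemma 1 gives $v=\hat v$ and $W=\lambda_k/\|v\|_2$. If also $T_k\ge t$, then (7) shows that $\lambda=\lambda_k-t\|v\|_2^2/\lambda_k$ lies in $[\lambda_{k+1},\lambda_k]$. For this $\lambda$, the point in (6) is $y-(t/W)\hat u$. Thus, up to a null set,

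$$B\cap\{T_k\ge t\}\subseteq E_t.\tag{8}$$

It remains to bound the probability of $E_t$, which is a question about Gaussian measure alone.

**Lemma 2.** *For $t>0$, let $J_t(w)=(1+t/w^2)\exp\{t-t^2/(2w^2)\}$. Then*

$$\mathbb E\big[J_t(W)\,1_{E_t}\big]\le1,$$

*with equality if all vectors in $V$ have the same length.*

Since $J_t(w)\to e^t$ as $w\to\infty$, we need only know that $W$ is large. Let $R_{ij}=X_i^TQX_j$ for $i,j\notin A$. For constants $\eta,\delta\in(0,1]$ and $C\geq1$, and a set of indices $S$ disjoint from $A$, consider the conditions

$$\|X_A^+X_i\|_1\le1-\eta\qquad\text{for all }i\notin A,\tag{9}$$

$$0<R_{ii}\le CR_{jj}\qquad\text{for all }i,j\notin A,\tag{10}$$

$$R_{ii}-R_{i,S\setminus\{i\}}\big(R_{S\setminus\{i\},S\setminus\{i\}}\big)^{-1}R_{S\setminus\{i\},i}\ge\delta^2R_{ii}\qquad\text{for all }i\in S.\tag{11}$$

Condition (9) gives $|X_i^Ta|=|s_A^TX_A^+X_i|\le1-\eta$, and (10) gives $QX_i\ne0$. These are the assumptions made in Section 2.2.

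**Lemma 3.** *Under (9)–(11), for every $m>0$,*

$$\mathbb P(W\le m)\le q_m^{|S|},\qquad\text{where }q_m=2\Phi\!\left(\frac{2m\sqrt C}{\delta\eta}\right)-1<1.$$

### 4.2. The first step, $k=1$

Take $A=\varnothing$, and suppose that the columns of $X$ have unit norm. Then $V=\{\pm X_i\}$, so the equality case of Lemma 2 applies. The inclusion (8) also becomes an equality.

**Theorem 2.** *Let $X$ have unit norm columns in general position, and let $\beta^*=0$. For every $t>0$,*

$$\mathbb E\left[\Big(1+\frac t{\lambda_1^2}\Big)e^{-t^2/(2\lambda_1^2)}\,1\{T_1\ge t\}\right]=e^{-t}.\tag{12}$$

*As $p\to\infty$, $T_1$ converges in distribution to $\operatorname{Exp}(1)$ if and only if $\lambda_1\to\infty$ in probability. In particular, it does so if (11) holds for $R=X^TX$, a fixed $\delta>0$, and sets $S$ with $|S|\to\infty$.*

Theorem 2 of LTTT assumes (11) for sets with $|S|/\log p\to\infty$, and so is a special case.

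### 4.3. A general step, $k\ge1$

Combining (8) with Lemmas 2 and 3 gives the main result. The dimension $n$, the matrix $X$, the vector $\beta^*$ and the sets involved may all depend on $p$.

**Theorem 3.** *Let $X$ have columns in general position, and let $y$ follow (1). Fix $k$, $A\supseteq\operatorname{supp}(\beta^*)$ and $s_A$, and assume (9)–(11). Then, for all $t\ge0$ and $m>0$,*

$$\mathbb P(T_k>t)\le\exp\Big(-t+\frac{t^2}{2m^2}\Big)+q_m^{|S|}+\mathbb P(B^c).\tag{13}$$

*In particular, if $\eta,\delta,C$ are fixed while $|S|\to\infty$ and $\mathbb P(B)\to1$ as $p\to\infty$, then*

$$\limsup_{p\to\infty}\mathbb P(T_k>t)\le e^{-t}\qquad\text{for all }t\ge0.$$

*The same limit bound holds conditionally on $B$, or on any event whose probability tends to one.*

**Remark 1.** Theorem 3 of LTTT assumes (9), (10), and that an event contained in $B$ has probability tending to one. For every $j\notin A$, it further requires a set $S$, disjoint from $A\cup\{j\}$, that satisfies (11), $|S|/\log p\to\infty$, and

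$$|R_{ij}|/R_{jj}<\eta/(2-\eta),\qquad\|X_{A\cup\{j\}}^+X_i\|_1<1\qquad\text{for all }i\in S.$$

Any one of those sets can serve as our $S$, so their theorem follows in full. The two displayed conditions are not needed, and $|S|$ may grow arbitrarily slowly.

**Remark 2.** The factor $\log p$ in LTTT comes from summing a bad event over about $2p$ candidates. Here the weight $J_t$ depends only on the winning score, so there is a single bad event, $\{W\le m\}$. As a result, the hypotheses no longer force $n/\log p\to\infty$.

## 5. Discussion

The exponential tail comes from the identity

$$\tfrac12w^2-\tfrac12(w-t/w)^2=t-t^2/(2w^2).$$

Lowering a large normal score from $w$ to $w-t/w$ raises its density by a factor of nearly $e^t$. The KKT conditions keep the lowered point in its own cone, and the cones have total probability one. The event on which this move is possible can therefore have probability at most about $e^{-t}$.

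The proof also shows where conservativeness can arise at later steps. If the vectors in $V$ have unequal lengths, raising the score may carry a point out of its cone, so the lowered points need not fill the cone. As in LTTT, the general result is one-sided and assumes $\mathbb P(B)\to1$.

## Appendix

### A.1. Proof of Lemma 1

Let $\lambda\in[\lambda_{k+1},\lambda_k]$ and $r=y-X\hat\beta(\lambda)$. The solution is supported on $A\cup\{j\}$. By (3), and by continuity at the endpoints, $X_A^Tr=\lambda s_A$ and $sX_j^Tr=\lambda$.

The first equation gives $(I-Q)r=\lambda a$. Also $Qr=Qy-\hat\beta_j(\lambda)QX_j$, and $QX_j$ is a multiple of $v=Qv$. Hence

$$r=Q(y-cv)+\lambda a\tag{14}$$

for a scalar $c=c(\lambda)$ with $c(\lambda_k)=0$. By (5), the KKT conditions for the variables outside $A$ now read

$$h(y-cv)\le\lambda=\langle v,y-cv\rangle.$$

So $y-cv\in K_v$. Taking $\lambda=\lambda_k$ gives $\langle v,y\rangle=\lambda_k$, and therefore $c=(\lambda_k-\lambda)/\|v\|_2^2$. This proves (6).

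For the reduced problem, let $b(\lambda)=X_A^+y-\lambda(X_A^TX_A)^{-1}s_A$. Its residual is $Qy+\lambda a$, whose inner products with the columns of $X_A$ are $\lambda s_A$. By (14), $b(\lambda_k)=\hat\beta_A(\lambda_k)$. Thus $s_ib_i(\lambda)\ge0$ for all $i\in A$ at $\lambda=\lambda_k$. The same holds at $\lambda=0$ by the definition of $B$, and hence at $\lambda_{k+1}$, since $b$ is affine.

The KKT conditions now give $\tilde\beta_A(\lambda_{k+1})=b(\lambda_{k+1})$. Comparing its residual with (14), the two fits in (4) differ by $c(\lambda_{k+1})v$. Taking the inner product with $y$ gives (7). ∎

### A.2. Proof of Lemma 2

The map $\psi(w)=w-t/w$ is an increasing bijection from $(0,\infty)$ onto $\mathbb R$, and

$$\phi(\psi(w))\,\psi'(w)=J_t(w)\,\phi(w).$$

Fix $v\in V$ and let $u=v/\|v\|_2$. Write $\varepsilon=z+\xi u$, where $\xi=\langle u,\varepsilon\rangle$ is standard normal and independent of $z$. For each value of $z$, substitution gives

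$$\int_0^\infty1\{z+\psi(w)u\in K_v\}\,J_t(w)\phi(w)\,dw=\int_{\mathbb R}1\{z+wu\in K_v\}\,\phi(w)\,dw.$$

Let $F_v=\{\xi>0,\ z+\psi(\xi)u\in K_v\}$. Averaging over $z$,

$$\mathbb E\big[J_t(\xi)1_{F_v}\big]=\mathbb P(\varepsilon\in K_v)=\mathbb P(\hat v=v).$$

On $\{\hat v=v\}$ we have $W=\xi$, and $E_t$ coincides with $F_v$. Therefore

$$\mathbb E\big[J_t(W)\,1_{E_t}\,1\{\hat v=v\}\big]\le\mathbb P(\hat v=v),\tag{15}$$

and summing over $v$ proves the inequality.

If all vectors in $V$ have the same length, then $u\in K_v$ by the Cauchy–Schwarz inequality. On $F_v$, the vector $\varepsilon=(z+\psi(\xi)u)+(t/\xi)u$ is then a sum of two elements of the convex cone $K_v$. So $F_v\subseteq\{\hat v=v\}$ up to a null set, and (15) is an equality. ∎

### A.3. Proof of Lemma 3

For $i\notin A$, let $Z_i=X_i^TQ\varepsilon/\sqrt{R_{ii}}$. By (9), the denominator of each $v_{i,s}$ lies in $[\eta,2]$. Together with (10), this gives, for every $i\notin A$,

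$$h(\varepsilon)\ge\sqrt{R_{ii}}\,|Z_i|/2,\qquad\|\hat v\|_2\le\sqrt{CR_{ii}}/\eta.$$

Since $W=h(\varepsilon)/\|\hat v\|_2$, the event $W\le m$ forces $|Z_i|\le\ell$ for all $i\in S$, where $\ell=2m\sqrt C/\eta$.

By (11), the conditional law of $Z_i$ given the other variables indexed by $S$ is normal with variance at least $\delta^2$. A normal law gives an interval of fixed length the most mass when it is centered on that interval. So the conditional probability of $|Z_i|\le\ell$ is at most $2\Phi(\ell/\delta)-1=q_m$. Removing the constraints one at a time by the tower property gives

$$\mathbb P(|Z_i|\le\ell\text{ for all }i\in S)\le q_m^{|S|}.\qquad∎$$

### A.4. Proof of Theorem 2

Here $y=\varepsilon$, $h(x)=\|X^Tx\|_\infty$ and $W=\lambda_1$. General position makes the vectors $\pm X_i$ distinct. Almost surely, then, a single variable joins at $\lambda_1$, so $\mathbb P(B)=1$.

We first reverse (8). On $E_t$, write $\hat v=sX_j$. By convexity, $y-csX_j\in K_{\hat v}$ for $0\le c\le t/\lambda_1$. That is,

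$$\|X^T(y-csX_j)\|_\infty=sX_j^T(y-csX_j)=\lambda_1-c.$$

These are the KKT conditions at $\lambda=\lambda_1-c\ge0$ for the vector whose only nonzero entry is $\beta_j=cs$. Hence $\lambda_2\le\lambda_1-t/\lambda_1$, and $T_1\ge t$ by (7). So $E_t=\{T_1\ge t\}$ almost surely, and Lemma 2 gives (12).

Put $x=t/\lambda_1^2$, so that the weight in (12) is $(1+x)e^{-tx/2}$. On $\{T_1\ge t\}$ we have $x\le1$, because $T_1\le\lambda_1^2$. The weight is therefore at most $2$ on this event. If $\lambda_1\to\infty$ in probability, the weight tends to $1$ in probability, and bounded convergence gives $\mathbb P(T_1\ge t)\to e^{-t}$ for every $t>0$. This is convergence in distribution to $\operatorname{Exp}(1)$. Lemma 3 with $\eta=C=1$ supplies the stated sufficient condition.

Conversely, suppose that $T_1$ has this limit. For $t\le1/2$ and $x\le1$, the weight is at least $(1+x)(1-x/4)\ge1+x/2$. So (12) gives, for every $m>0$,

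$$\frac t{2m^2}\,\mathbb P(\lambda_1\le m,\ T_1\ge t)\le e^{-t}-\mathbb P(T_1\ge t)\longrightarrow0.$$

Thus $\limsup_p\mathbb P(\lambda_1\le m)\le1-e^{-t}$. Letting $t\downarrow0$ shows that $\lambda_1\to\infty$ in probability. ∎

### A.5. Proof of Theorem 3

The case $t=0$ is trivial, so let $t>0$. By (8),

$$\mathbb P(T_k>t)\le\mathbb P(E_t\cap\{W>m\})+\mathbb P(W\le m)+\mathbb P(B^c).$$

When $W>m$, we have $J_t(W)\ge\exp\{t-t^2/(2m^2)\}$. Lemma 2 therefore bounds the first term by $\exp\{-t+t^2/(2m^2)\}$, and Lemma 3 bounds the second by $q_m^{|S|}$. This is (13).

Letting $p\to\infty$ and then $m\to\infty$ gives the limit bound. Finally, conditioning on an event $D$ changes any probability by at most $\mathbb P(D^c)$, which gives the conditional statement. ∎
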